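\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title[Extremal Assouad dimensions]{Quasi-Assouad Dimensions as Extremal Assouad Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 28A80, 30L05; Secondary 54F45}
\keywords{Quasi-Assouad dimension, quasi-Lipschitz maps, universal spaces, embeddings}

\begin{abstract}
We prove that the quasi-Assouad dimension of a compact metric space is the least Assouad dimension of its quasi-Lipschitz images, and that the quasi-lower Assouad dimension, when finite, is the greatest lower dimension of these images. The first identity comes from a universality theorem. For every non-integer $s>0$ we construct an Ahlfors $s$-regular subset of $\rr^{2\lfloor s\rfloor+1}$ that contains a quasi-Lipschitz copy of a compact metric space if and only if that space has quasi-Assouad dimension at most $s$. The ambient dimension is optimal, and for integer $s$ there is no universal space. In particular, a compact metric space has a quasi-Lipschitz embedding into some Euclidean space exactly when its quasi-Assouad dimension is finite.
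\end{abstract}

\maketitle

\section{Introduction}

The Assouad and lower dimensions record the fastest and the slowest local growth of a space; see \cite{Fr} for a general account. Both can be decided by what happens on very short ranges of scales. L\"u and Xi \cite{LX} introduced the quasi-Assouad dimension, which disregards such ranges, and proved that it is preserved by quasi-Lipschitz maps. Garc\'ia and Hare \cite{GH} then asked how much of the geometric theory of the Assouad dimension survives. They found, in particular, that its description by tangents does not. In this paper we give an exact geometric description of both quasi-dimensions: they are what remains of the Assouad and lower dimensions after the best quasi-Lipschitz change of metric.

We first fix the notation. Throughout, $(X,d)$ is a non-empty compact metric space, balls are closed, and $N_r(E)$ is the smallest size of a cover of $E$ by balls of radius $r$. For $\delta\ge0$, let $\overline h_X(\delta)$ be the infimum of the $\alpha\ge 0$ for which there are $b,c>0$ with
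\[
N_r(B(x,R))\le c\,(R/r)^\alpha\qquad\text{whenever } x\in X,\ 0<r\le R^{1+\delta},\ R\le b.
\]
Let $\underline h_X(\delta)$ be the supremum of the $\alpha$ for which the opposite inequality holds in the same range. The Assouad, lower, quasi-Assouad and quasi-lower Assouad dimensions are
\[
\dim_AX=\overline h_X(0),\quad \dim_LX=\underline h_X(0),\quad
\dim_{qA}X=\lim_{\delta\downarrow0}\overline h_X(\delta),\quad
\dim_{qL}X=\lim_{\delta\downarrow0}\underline h_X(\delta).
\]
A map $f$ from $X$ to a metric space is a \emph{quasi-Lipschitz embedding} if for every $\epsilon\in(0,1)$ there is $C$ such that
\[
C^{-1}d(x,y)^{1+\epsilon}\le d(f(x),f(y))\le C\,d(x,y)^{1-\epsilon}\qquad(x,y\in X).
\]
Equivalently, $f$ is injective and $\log d(f(x),f(y))/\log d(x,y)\to1$ uniformly as $d(x,y)\to0$. We then write $X\sim f(X)$. Such maps preserve the Hausdorff and box dimensions, the Assouad spectrum and both quasi-dimensions, but they can change the Assouad dimension \cite{LX,FY}. Thus every $Y\sim X$ satisfies
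\[
\dim_LY\le\dim_{qL}X\le\dim_{qA}X\le\dim_AY.
\]
We show that both outer inequalities are sharp for every $X$ (the first one provided $\dim_{qL}X<\infty$):
\begin{equation}\label{main}
\dim_{qA}X=\min_{Y\sim X}\dim_AY,\qquad \dim_{qL}X=\max_{Y\sim X}\dim_LY.
\end{equation}
The first formula is a quantitative counterpart of Luukkainen's theorem \cite{Lu} that the least Assouad dimension among homeomorphic images is the topological dimension. As far as we know, results of the type \eqref{main} were available only for totally disconnected sets with additional homogeneity; see Wang and Xi \cite{WX}.

In Section \ref{sec:upper} we obtain the first formula from an analogue of the Menger--N\"obeling theorem \cite{HW}. For non-integer $s$, a single Ahlfors $s$-regular set in $\rr^{2\lfloor s\rfloor+1}$ contains quasi-Lipschitz copies of all compact spaces with $\dim_{qA}\le s$. For comparison, Assouad's theorem \cite{As,NN} embeds a doubling space in Euclidean space after its metric is raised to a power less than $1$. That change cannot be omitted, even for subsets of Hilbert space \cite{OA}. Embeddings with logarithmic corrections were studied by Olson and Robinson \cite{OR}, and Fukano \cite{Fu} has recently characterized the spaces that admit them as the almost homogeneous ones. Chrontsios-Garitsis and Troscheit \cite{CT} proved a non-injective embedding theorem for spaces of finite box dimension and asked which other fractal dimensions yield embedding theorems. Our spaces need not be doubling or almost homogeneous. The main difficulty is to control the image on \emph{all} ranges of scales, including those on which nothing is known about $X$.

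In Section \ref{sec:lower} we prove the second formula in \eqref{main}. In Section \ref{sec:further} we show that the universality theorem is sharp and give some consequences.

\section{Quasi-Assouad dimension and universal sets}\label{sec:upper}

We rescale so that $\diam X\le1$, and we give $\rr^n$ the maximum norm. A set is \emph{$r$-separated} if distinct points are more than $r$ apart. We write $P_r(E)$ for the largest size of an $r$-separated subset of $E$, so that $N_r(E)\le P_r(E)\le N_{r/2}(E)$. An \emph{$r$-chain} is a finite sequence whose consecutive points are at most $r$ apart. If an $r$-chain $\Gamma$ starts at $x$ and reaches distance at least $R\ge r$ from $x$, then
\begin{equation}\label{chain}
P_r(\Gamma\cap B(x,R))\ge R/(4r).
\end{equation}
To see this, for each integer $q\ge0$ with $(3q+1)r\le R$ pick a point of $\Gamma$ whose distance to $x$ lies in $[3qr,(3q+1)r]$.

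\begin{definition}
A non-increasing function $\omega:(0,1]\to[1,\infty)$ is \emph{slow} if $\log\omega(r)=o(\log(1/r))$ as $r\to0$.
\end{definition}

Products and positive powers of slow functions are slow. A function on $(0,1]$ that is at most $C_\epsilon r^{-\epsilon}$ for every $\epsilon>0$ is bounded above by a slow function.

\begin{lemma}\label{lem:slow}
(i) $\dim_{qA}X\le s$ if and only if there is a slow $\omega$ with
\[
P_r(B(x,R))\le\omega(r)(R/r)^s\qquad(x\in X,\ 0<r\le1,\ R\ge r).
\]
(ii) $\dim_{qL}X\ge t$ if and only if there is a slow $\omega$ with
\[
P_r(B(x,R))\ge\omega(r)^{-1}(R/r)^t\qquad(x\in X,\ 0<r\le R\le1).
\]
\end{lemma}

\begin{proof}
If $r\le R^{1+\delta}$, then $R/r\ge r^{-\delta/(1+\delta)}$, so $\omega(r)\le C(R/r)^\epsilon$ for any given $\epsilon>0$. This gives the `if' parts.

For the converses, fix $\epsilon>0$ and use the definitions with $\delta=\epsilon$. First let $r\le R\le b\le 1$. In (i), put $r'=\min(r/2,R^{1+\epsilon})\ge r^{1+\epsilon}/2$. Then
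\[
P_r(B(x,R))\le N_{r'}(B(x,R))\le c(R/r')^{s+\epsilon}\le C r^{-\epsilon(1+s+\epsilon)}(R/r)^s.
\]
In (ii), we have $P_r(B(x,R))\ge cr^\epsilon(R/r)^t$ when $r\le R^{1+\epsilon}$, and $1\ge r^{\epsilon t}(R/r)^t$ otherwise. Radii $R>b$ only affect the constants, as $X$ is covered by finitely many balls of radius $b$. Since $\epsilon$ is arbitrary, the lemma follows.
\end{proof}

A quasi-Lipschitz map changes radii and separations that are at least $r$ by factors of at most $C_\epsilon r^{-\epsilon}$. So Lemma \ref{lem:slow} also shows that both quasi-dimensions are invariants of $\sim$ for general compact metric spaces.

We will work along sequences of scales whose ratios beat a given slow function.

\begin{lemma}\label{lem:scales}
Given a slow $\Omega$, there are $0=n_0<n_1<\cdots$ such that $r_k=2^{-n_k}$ and $\Delta_k=n_k-n_{k-1}$ satisfy
\[
\Delta_k\to\infty,\qquad \Delta_k=o(n_k),\qquad \log\Omega(r_k)=o(\Delta_k).
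\]
\end{lemma}

\begin{proof}
The function $e(n)=\sup_{n'\ge n}(1+\log_2\Omega(2^{-n'}))/n'$ decreases to $0$ and is at least $1/n$. Take $n_1=1$ and $n_k=n_{k-1}(1+e(n_{k-1})^{1/2})$.
\end{proof}

Recall that a compact set is \emph{Ahlfors $s$-regular} if it carries a measure for which every ball centred in the set, of radius $R\le1$, has mass comparable to $R^s$. Such a set has Assouad dimension $s$. The main result of this section is the following.

\begin{theorem}\label{thm:universal}
Let $s\ge0$ and $m=\lfloor s\rfloor$.

(i) If $s$ is not an integer, there is a compact Ahlfors $s$-regular set $M_s\subset\rr^{2m+1}$ such that a compact metric space $X$ has a quasi-Lipschitz embedding into $M_s$ if and only if $\dim_{qA}X\le s$.

(ii) If $s$ is an integer and $\dim_{qA}X\le s$, then $X$ has a quasi-Lipschitz embedding into a compact subset of $\rr^{2m+1}$ of Assouad dimension at most $s$.

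In both cases the embedding can be chosen to be Lipschitz.
\end{theorem}

Taking $s=\dim_{qA}X$ and using invariance gives the first half of \eqref{main}.

\begin{corollary}\label{cor:min}
For every compact metric space, $\dim_{qA}X=\min_{Y\sim X}\dim_AY$. Moreover, $X$ has a quasi-Lipschitz embedding into some Euclidean space if and only if $\dim_{qA}X<\infty$.
\end{corollary}

\begin{remark}
The set $M_s$ is a union of Lipschitz graphs over $[0,1]^m$, indexed by binary sequences. Two graphs that differ only in the $j$th digit meet above a grid of `walls'. This is a Euclidean version of the wormholes in Laakso's spaces \cite{La}. To embed $X$, we first map it to $[0,1]^m$ so that all fibres have dimension at most $s-m<1$. The preimage of a small box then falls into small pieces, and we use the digits to tell the pieces apart. The idea of embedding a space by labelling the components of preimages is due to Cheeger and Kleiner \cite{CK}; for maps with disconnected fibres see also David \cite{Da}. The digits needed at scale $r$ are stored at scale $r^{1+o(1)}$, in a fixed regular pattern. This delay is what removes the short irregular ranges of scales.
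\end{remark}

\subsection{The universal sets}\label{sub:sets}

Fix an integer $m\ge0$ and $\tau\in(0,1)$. Put $\theta=2^{-1/\tau}<1/2$, $\kappa=3+2/\theta$ and, for $j\ge1$,
\[
w_j=\theta^j,\qquad h_j=(j+3)^2w_j,\qquad \ell_j=6\kappa(j+3)h_j.
\]
All three sequences decrease, since $(5/4)^3\theta<1$. Also $w_j/h_j$ decreases and $\sum_jw_j/h_j\le1/3$.

We choose sets $W_j\subset\rr$, with exactly one point in each interval $[n\ell_j,(n+1)\ell_j)$, $n\in\zz$, so that
\begin{equation}\label{walls}
\dist(W_i,W_j)\ge\kappa h_j\qquad(i<j).
\end{equation}
This can be done inductively. Each earlier $W_i$ has at most three points within $\kappa h_j$ of a given interval of length $\ell_j$. So the forbidden part of that interval has measure at most $6\kappa(j-1)h_j<\ell_j$.

For $v\in\rr^m$ let
\[
\delta_{j,i}(v)=\dist(v_i,W_j)/h_j,\qquad \delta_j(v)=\min_{1\le i\le m}\delta_{j,i}(v),
\]
with $\delta_j=\infty$ if $m=0$. Write $[t]=\max(0,\min(t,1))$. Define $a_j=w_j[\delta_j]$, and define $\gamma_j=(\gamma_{j,0},\dots,\gamma_{j,m}):\rr^m\to\rr^{m+1}$ by
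\[
\gamma_{j,0}=w_j[\delta_j-1],\qquad
\gamma_{j,i}=w_j\bigl[\min(2\delta_j-\delta_{j,i},\,3-\delta_{j,i})\bigr]\quad(1\le i\le m).
\]
Every coordinate of $\gamma_j(v)$ lies in $[0,a_j(v)]$, and one of them equals $a_j(v)$. Indeed, take $i=0$ if $\delta_j(v)\ge2$, and otherwise take $i$ with $\delta_{j,i}(v)=\delta_j(v)$. The map $\gamma_j$ is $3w_j/h_j$-Lipschitz. For $\varepsilon\in\{0,1\}^\nn$ set
\[
\Pi(v,\varepsilon)=\Bigl(v,\ \sum_j\varepsilon_j\gamma_j(v)\Bigr)\in\rr^{2m+1}.
\]
This is $1$-Lipschitz in $v$, and hence
\begin{equation}\label{upper}
|\Pi(v,\varepsilon)-\Pi(v',\varepsilon')|\le|v-v'|+\sum_{j:\,\varepsilon_j\ne\varepsilon'_j}a_j(v).
\end{equation}
For $J\subseteq\nn$, let $M(J)$ be the compact set of all $\Pi(v,\varepsilon)$ with $v\in[0,1]^m$ and $\varepsilon_j=0$ for $j\notin J$. We define $M_{m+\tau}=M(\nn)$.

\begin{lemma}\label{lem:decode}
(i) For every $v$ and $k$, at most $m$ indices $j\le k$ satisfy $a_j(v)<w_k$.

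(ii) If $\varepsilon_j\ne\varepsilon'_j$, then $|\Pi(v,\varepsilon)-\Pi(v',\varepsilon')|\ge c_\theta\,a_j(v)$, where $c_\theta=\frac{1-2\theta}{2(1-\theta)}$.
\end{lemma}

\begin{proof}
(i) If $j\le k$ and $a_j(v)<w_k$, then for some $i$ we have $\dist(v_i,W_j)<w_kh_j/w_j\le h_k$. By \eqref{walls}, the same $i$ cannot serve for two indices $j\le k$.

(ii) We first claim that, for $0\le i\le m$,
\begin{equation}\label{lac}
j<k,\quad\gamma_{j,i}(v)\ne0,\quad\gamma_{k,i}(v)\ne0\quad\Longrightarrow\quad a_j(v)\ge w_k/\theta.
\end{equation}
If $i=0$, then $\delta_j>1$ and $a_j=w_j\ge w_k/\theta$. If $i\ge1$, then $\delta_{k,i}<3$, so \eqref{walls} gives $\dist(v_i,W_j)\ge2h_k/\theta$. As $2\delta_j>\delta_{j,i}$, we get $w_j\delta_j\ge(w_j/h_j)h_k/\theta\ge w_k/\theta$. Since also $w_j\ge w_k/\theta$, the claim follows.

Let $\eta=\varepsilon-\varepsilon'$ and $a=\max\{a_j(v):\eta_j\ne0\}$. We may assume $a>0$. Choose $j$ with $\eta_j\ne0$ and $a_j(v)=a$, and then $i$ with $\gamma_{j,i}(v)=a$. By \eqref{lac}, an index $j'<j$ with $\gamma_{j',i}(v)\ne0$ has $a_{j'}(v)\ge w_j/\theta>a$, so $\eta_{j'}=0$. If $k$ is the first index after $j$ with $\gamma_{k,i}(v)\ne0$, then \eqref{lac} gives
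\[
\sum_{k'>j}\gamma_{k',i}(v)\le\frac{w_k}{1-\theta}\le\frac{\theta a}{1-\theta}.
\]
Looking at the $i$th coordinate, we obtain $|\sum_n\eta_n\gamma_n(v)|\ge2c_\theta a$. On the other hand,
\[
\Bigl|\sum_n\eta_n\gamma_n(v)\Bigr|=|\Pi(v,\varepsilon)-\Pi(v,\varepsilon')|\le|\Pi(v,\varepsilon)-\Pi(v',\varepsilon')|+|v-v'|,
\]
which is at most $2|\Pi(v,\varepsilon)-\Pi(v',\varepsilon')|$.
\end{proof}

\begin{proposition}\label{prop:dim}
The set $M_{m+\tau}$ is Ahlfors $(m+\tau)$-regular. If the gaps between consecutive elements of $J$ tend to infinity, then $\dim_AM(J)\le m$.
\end{proposition}

\begin{proof}
For $R\le1$, let $k(R)$ be the largest $k\ge1$ with $c_\theta w_k>R$, or $0$ if there is none. Then $2^{-k(R)}$ is comparable to $R^\tau$. Fix $z=\Pi(v,\varepsilon)$.

If $\Pi(v',\varepsilon')\in B(z,R)$, then $|v-v'|\le R$. Also, by Lemma \ref{lem:decode}, the first $k(R)$ digits of $\varepsilon'$ agree with those of $\varepsilon$ outside a fixed set of at most $m$ positions. Conversely, if $|v-v'|\le R$ and the first $k(R)$ digits agree, then \eqref{upper} shows that $\Pi(v',\varepsilon')\in B(z,(1+2/c_\theta)R)$. Therefore the image under $\Pi$ of the product of Lebesgue measure and the fair coin measure gives $B(z,R)$ mass comparable to $R^{m+\tau}$.

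The same two facts show that, for $r\le R$, the set $M(J)\cap B(z,R)$ is covered by at most
\[
C(R/r)^m\,2^{\#(J\cap(k(R),k(r)])}
\]
sets of diameter at most $Cr$. If the gaps in $J$ tend to infinity, the last factor is at most $C_\epsilon(R/r)^\epsilon$ for every $\epsilon>0$.
\end{proof}

\subsection{Lipschitz maps with small fibres}

Next we find a map for which every fibre, and not just almost every fibre, has the expected size. The proof adapts the moment method used for local times of locally nondeterministic processes \cite{Be}.

\begin{proposition}\label{prop:fibres}
Suppose $\dim_{qA}X\le m+\sigma$, where $m\ge0$ is an integer and $\sigma\ge0$. There are a $1$-Lipschitz map $u:X\to[0,1]^m$ and a slow $\omega$ such that the sets
\[
E_r(x,R)=\{y\in B(x,R):|u(y)-u(x)|\le2r\}
\]
satisfy $P_r(E_r(x,R))\le\omega(r)(R/r)^\sigma$ for all $x\in X$, $0<r\le1$ and $R\ge r$.
\end{proposition}

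\begin{proof}
For $m=0$ this is Lemma \ref{lem:slow}, so let $m\ge1$. Put $s=m+\sigma$ and let $\omega_0$ be given by that lemma. For $i\ge0$, let $Z_i$ be a maximal $2^{-i}$-separated subset of $X$. For $p\in Z_i$ let
\[
\varphi_{i,p}(x)=\max(0,2^{1-i}-d(x,p)).
\]
For fixed $i$, at most $K_i=2^s\omega_0(2^{-i})$ of these functions are non-zero at any point. Put $c_i=(2K_i(i+2)^2)^{-1}$, so that $c_i$ decreases and $c_i^{-1}=2^{o(i)}$. Let $\xi_{i,p}$ be independent and uniformly distributed in $[0,1]^m$, and set
\[
u=\sum_{i\ge0}c_i\sum_{p\in Z_i}\varphi_{i,p}\,\xi_{i,p}.
\]
The $i$th term has supremum norm and Lipschitz constant at most $(i+2)^{-2}$. So $u$ is always a $1$-Lipschitz map into $[0,1]^m$.

Fix $0\le l\le n$ and $z\in Z_n$, and put $Y=Z_n\cap B(z,2^{-l})$. Call $y\in Y\setminus\{z\}$ a \emph{hit} if $|u(y)-u(z)|\le10\cdot2^{-n}$. Let $H$ be the number of hits.

Suppose $z\in S\subset Y$ and $y\in Y\setminus S$, and put $D=\dist(y,S)>2^{-n}$. Choose $i$ with $3\cdot2^{-i}\le D<6\cdot2^{-i}$, so that $2\le i\le n+2$. Choose $p\in Z_i$ with $d(y,p)\le2^{-i}$. Then $\varphi_{i,p}$ vanishes on $S$, while $\varphi_{i,p}(y)>D/6$. Conditionally on all variables other than $\xi_{i,p}$, the values of $u$ on $S$ are fixed, and $u(y)$ is uniform in a cube of side at least $c_{n+2}D/6$. The conditional probability that $y$ is a hit is therefore at most
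\[
q(y,S)=\Bigl(\frac{120\cdot2^{-n}}{c_{n+2}\dist(y,S)}\Bigr)^m.
\]
For $z'\in S$ and $l-1\le i\le n-1$, at most $\omega_0(2^{-n})2^{s(n-i)}$ points $y\in Y$ satisfy $2^{-i-1}<d(y,z')\le2^{-i}$. Hence
\[
\sum_{y\in Y\setminus S}q(y,S)\le b\,\#S,\qquad
b=(n+1)\,\omega_0(2^{-n})\Bigl(\frac{240}{c_{n+2}}\Bigr)^m2^{\sigma(n-l+1)}.
\]

By induction on $T$, the probability that distinct points $y_1,\dots,y_T$ are all hits is at most $\prod_{i=1}^Tq(y_i,\{z,y_1,\dots,y_{i-1}\})$. Summing over $y_T,y_{T-1},\dots,y_1$ in turn gives $T!\,\mathbb E\binom HT\le T!\,b^T$. If $H\ge2Tb$, then $\binom HT\ge(H/T)^T\ge(2b)^T$. Thus
\[
\mathbb P(H\ge2Tb)\le2^{-T}.
\]
Take $T=(n+1)^2$. For each $n$ there are only $2^{O(n)}$ pairs $(l,z)$. By the Borel--Cantelli lemma, there are a realization of $u$ and numbers $b_n=2^{o(n)}$ such that $H+1\le b_n2^{\sigma(n-l)}$ for all $n$, $l$ and $z$.

Finally, let $r\le R\le1$ (larger $R$ follow from $R=1$), and let $E\subset E_r(x,R)$ be $r$-separated. Choose $n$ with $r/4<2^{-n}\le r/2$, and let $l\ge0$ be the largest integer with $2^{-l}\ge\min(2R,1)$. Let $z$ be a point of $Z_n$ nearest to $x$. Sending each point of $E$ to a nearest point of $Z_n$ is injective, and each image is either $z$ or a hit. So $\#E\le b_n(16R/r)^\sigma$.
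\end{proof}

\subsection{Choosing the digits}

Now let $0\le\sigma<1$, and keep $u$ and $\omega$ from Proposition \ref{prop:fibres}. Put
\[
D(r)=r\,(4\omega(r))^{1/(1-\sigma)},\qquad\Omega(r)=11\,\omega(r)^2(D(r)/r)^2.
\]
Both $D(r)/r$ and $\Omega$ are slow. Suppose an $r$-chain from $x$ to $y$ has its $u$-image in a cube of side $r$. Then $d(x,y)\le D(r)$. Indeed, if $R=d(x,y)\ge r$, then \eqref{chain} and Proposition \ref{prop:fibres} give $R/(4r)\le\omega(r)(R/r)^\sigma$.

We use the symmetric Lov\'asz local lemma \cite{AS} in the following form. Suppose that each of finitely many events has probability at most $q$, and is mutually independent of all but at most $N$ of the events, itself included. If $eqN\le1$, then with positive probability none of the events occurs. Its use for embedding doubling spaces is familiar from \cite{ABN,NN}.

\begin{lemma}\label{lem:digits}
Let $0<r\le1$ and $R\ge r$. Let $J$ be a set of $p\ge1$ indices such that $\ell_j\le r/8$ for $j\in J$, and assume
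\begin{equation}\label{enough}
2^p\ge(18p)^{3m}\,\Omega(r)\,(R/r)^\sigma.
\end{equation}
Then there are maps $\varepsilon_j:X\to\{0,1\}$, $j\in J$, with the following properties.

(i) If $d(x,y)\le r$ and $\varepsilon_j(x)\ne\varepsilon_j(y)$, then $a_j(u(x))\le(w_j/h_j)\,d(x,y)$.

(ii) If $D(r)<d(x,y)\le R$ and $|u(x)-u(y)|\le r$, then $\varepsilon_j(x)\ne\varepsilon_j(y)$ for at least $m+1$ indices $j\in J$.
\end{lemma}

\begin{proof}
Write $D=D(r)$. For $j\in J$, form $W'_j$ by picking one point of $W_j$ from each interval $[nr/2,nr/2+r/4]$, $n\in\zz$. The gaps in $W'_j$ have length between $r/4$ and $3r/4$. Products of the half-open intervals between its consecutive points partition $\rr^m$ into \emph{$j$-boxes}.

Two points of $X$ are in the same \emph{$j$-class} if they are joined by an $r$-chain whose $u$-image lies in one $j$-box. A class has diameter at most $D$, and its $u$-image has diameter at most $r$. Two points are in the same \emph{cell} if they are in the same $j$-class for every $j\in J$.

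The sets $W'_j$ cut any cube of side $4r$ into at most $(17p+1)^m\le(18p)^m$ parts. Two points at distance at most $r$ whose images lie in the same part belong to the same cell. So, for $\rho\ge r$, the number of cells meeting $E_r(x,\rho)$ is at most
\begin{equation}\label{cells}
(18p)^m\,\omega(r)(\rho/r)^\sigma.
\end{equation}
In particular, there are finitely many cells.

For each $j$, give every $j$-class an independent fair digit, and let $\varepsilon_j(x)$ be the digit of the $j$-class of $x$. Property (i) always holds. Indeed, under its hypotheses $u(x)$ and $u(y)$ lie in different $j$-boxes, so $\dist(u_i(x),W_j)\le d(x,y)$ for some $i$.

Say that two cells \emph{conflict} if they contain points $x$ and $y$, respectively, that satisfy the hypotheses of (ii). Conflicting cells lie in different $j$-classes for every $j$. So the event that their digits differ in at most $m$ places has probability at most $(p+1)^m2^{-p}$.

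This event is mutually independent of the events for those pairs in which neither cell shares a class with either of the two given cells. If $x$ lies in a cell $C$, then the cells sharing a class with $C$ meet $E_r(x,D)$, and the cells conflicting with $C$ meet $E_r(x,D+R)$. By \eqref{cells}, we can take
\[
N\le2(18p)^{2m}\omega(r)^2\Bigl(\frac Dr\Bigr)^\sigma\Bigl(\frac{D+R}r\Bigr)^\sigma
\le4(18p)^{2m}\omega(r)^2\Bigl(\frac Dr\Bigr)^2\Bigl(\frac Rr\Bigr)^\sigma.
\]
As $4e<11$, condition \eqref{enough} allows us to apply the local lemma. This gives (ii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:universal}}

The `only if' part of (i) follows from invariance and Proposition \ref{prop:dim}. For the rest, write $s=m+\sigma$ and suppose $\dim_{qA}X\le s$. Use the sets of Section \ref{sub:sets} with $\tau=\sigma$ if $\sigma>0$, and with $\tau=1/2$ if $\sigma=0$. Let $u$, $D$ and $\Omega$ be as above.

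Apply Lemma \ref{lem:scales} to the slow function $\Omega_1(r)=\Omega(r)D(r)/r$, and put $D_k=D(r_k)$. Let $p_k$ be the least positive integer $p$ with
\[
2^p\ge(18p)^{3m}\,\Omega_1(r_k)\,2^{\sigma\Delta_k}.
\]
Then $p_k=\sigma\Delta_k+o(\Delta_k)$. Since $D(r)/r$ is non-increasing, \eqref{enough} holds with $p=p_k$, $r=r_k$ and $R=D_{k-1}$.

We now reserve $p_k$ digits for the scale $r_k$. Let $b_k$ be the least index with $\ell_{b_k}\le r_k/8$, so that $b_k=\tau n_k+o(n_k)$. Put $g_k=1$ if $\sigma>0$, and $g_k=\lceil(\Delta_k/p_k)^{1/2}\rceil$ if $\sigma=0$. In both cases $g_kp_k=\sigma\Delta_k+o(\Delta_k)$, and in the second case $g_k\to\infty$. Starting from $q_0=0$, define
\[
J_k=\{\max(q_{k-1},b_k)+ig_k:1\le i\le p_k\},\qquad q_k=\max J_k,\qquad J=\bigcup_kJ_k.
\]
The sets $J_k$ are disjoint, and $\ell_j\le r_k/8$ for $j\in J_k$. If $\sigma=0$, the gaps in $J$ tend to infinity. Unwinding the recursion gives
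\[
q_k=\max_{1\le i\le k}\Bigl(b_i+\sum_{i'=i}^kg_{i'}p_{i'}\Bigr)
\le\max_{1\le i\le k}\bigl(\tau n_{i-1}+\sigma(n_k-n_{i-1})\bigr)+o(n_k)\le\tau n_k+o(n_k),
\]
because $\sigma\le\tau$. Consequently
\begin{equation}\label{delay}
w_{q_k}\ge r_k^{1+o(1)}.
\end{equation}

For each $k\ge1$, apply Lemma \ref{lem:digits} with $J_k$, $r=r_k$ and $R=D_{k-1}$. Put $\varepsilon_j=0$ for $j\notin J$, and define
\[
F:X\to M(J),\qquad F(x)=\Pi(u(x),\varepsilon(x)).
\]
Fix $x\ne y$ and write $d=d(x,y)$.

For the upper bound we use \eqref{upper}. By Lemma \ref{lem:digits}(i), the indices in the sets $J_k$ with $r_k\ge d$ contribute at most $d/3$ in total. All other indices in $J$ have $w_j<d$, so they contribute at most $2d$. Hence $|F(x)-F(y)|\le4d$.

For the lower bound, let $k$ be the least index with $D_k<d$. Since $D_0\ge1$, we have $k\ge1$ and $d\le D_{k-1}$. If $|u(x)-u(y)|>r_k$, then $|F(x)-F(y)|>r_k\ge w_{q_k}$. Otherwise, by Lemma \ref{lem:digits}(ii), the digits of $x$ and $y$ differ at $m+1$ or more indices of $J_k$. By Lemma \ref{lem:decode}(i), one of these indices has $a_j(u(x))\ge w_{q_k}$. Using Lemma \ref{lem:decode}(ii), in either case we get
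\[
|F(x)-F(y)|\ge c_\theta w_{q_k}>0.
\]
As $d\to0$ we have $k\to\infty$ and $d\le D_{k-1}=r_k^{1+o(1)}$. So \eqref{delay} gives $|F(x)-F(y)|\ge d^{1+o(1)}$, uniformly.

Thus $F$ is a Lipschitz map and a quasi-Lipschitz embedding. If $\sigma>0$, its image lies in $M_s$. If $\sigma=0$, then $\dim_AM(J)\le m$ by Proposition \ref{prop:dim}.\qed

\section{Quasi-lower Assouad dimension and changes of metric}\label{sec:lower}

To lower the Assouad dimension we postponed branching. To raise the lower dimension we bring it forward.

\begin{theorem}\label{thm:lower}
If $\dim_{qL}X=t<\infty$, there is a metric $\varrho\ge d$ on $X$ such that the identity $(X,d)\to(X,\varrho)$ is quasi-Lipschitz and $\dim_L(X,\varrho)=t$.
\end{theorem}

We will take $\varrho(x,y)=\max(d(x,y),d_Z(G(x),G(y)))$, where $G$ maps $X$ to a tree $Z$ and makes the image of each small ball $t$-dimensional. As in the work of Keleti, M\'ath\'e and Zindulka \cite{KMZ}, we map tree-like subsets of $X$ onto the target and then extend. These subsets come from nested packings like those in \cite{Lar,GH}.

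\begin{lemma}\label{lem:onto}
Suppose $\dim_{qL}X\ge t>0$, and fix $C_0\ge1$. There is a slow $\Lambda$ such that the following holds for all small $r$. Let $Y$ be a non-empty, finite, $r$-separated metric space with $\diam Y\le1$ and
\[
P_a(B(y,a'))\le C_0(a'/a)^t\qquad(y\in Y,\ 0<a\le a').
\]
Then every ball $B(x,r)\subset X$ has a subset that is mapped onto $Y$ by a $\Lambda(r)/r$-Lipschitz map.
\end{lemma}

\begin{proof}
It is enough to obtain the constant $2r^{-1-3/n}$ for each fixed $n\ge2$ and all small $r$. Put $K=r^{-1/n}$, $K'=K^{1+1/n}$ and $a_i=rK'^{-i}$, so that $a_i\ge r^3$ for $i\le n$.

For $0\le i\le n$, let $Y_i$ be a maximal $K^{-i}$-separated subset of $Y$. Thus $Y_0$ is a point and $Y_n=Y$. Give each point of $Y_{i+1}$ a parent in $Y_i$ at distance at most $K^{-i}$. A parent has at most $C_0K^t$ children.

We place this tree in $X$, with the root at $x$. If a vertex of level $i$ has been placed at $x'$, we place its children at $4a_{i+1}$-separated points of $B(x',a_i/2)$. By Lemma \ref{lem:slow}(ii) there are at least $(K'/8)^t/\omega(r^3)$ such points, which exceeds $C_0K^t$ for small $r$.

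The descendants of a vertex of level $i$ lie within $a_i$ of it, so all leaves lie in $B(x,r)$. Two leaves whose last common ancestor has level $i$ are more than $2a_{i+1}$ apart in $X$, and at most $4K^{-i}$ apart in $Y$. The ratio is at most $2KK'/r\le2r^{-1-3/n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
By invariance, it suffices to achieve $\dim_L(X,\varrho)\ge t$. We may assume $t>0$.

\emph{The target.} If $t>1$, let $Z$ be a compact Ahlfors $t$-regular $\rr$-tree. One can be built from a unit segment as follows. At step $j$, bisect every edge and attach $\nu_j-2$ new edges, of the new length, at its midpoint. Here $\nu_j\in\{\lfloor2^t\rfloor,\lfloor2^t\rfloor+1\}$ is chosen so that $\nu_1\cdots\nu_j$ is comparable to $2^{tj}$. Let $Z$ be the completion of the union. The subtrees growing from the edges of step $j$ have diameter comparable to $2^{-j}$, they meet only at endpoints of these edges, and degrees are bounded. So the measure that gives them equal masses is $t$-regular. For small $\lambda>0$ and $z\in Z$, put $E_\lambda=Z$ and $V(z,\lambda)=B(z,6\lambda)$.

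If $t\le1$, let $Z=\rr$. Let $E\subseteq[0,1]$ be the attractor of the maps $\beta x$ and $\beta x+1-\beta$, where $\beta=2^{-1/t}$. Put $E_\lambda=\lambda(E+\zz)$, and let $V(z,\lambda)$ be the union of the intervals $[n\lambda,(n+1)\lambda]$ that meet $B(z,6\lambda)$.

In both cases $V=V(z,\lambda)$ is a complete $\rr$-tree that contains $B(z,6\lambda)$ and has diameter at most $14\lambda$. Hence a Lipschitz map into $V$, defined on a subset of a metric space, extends to the whole space with the same constant \cite{Ki}. There are also constants $c_0,C_0>0$ such that, for $y\in E_\lambda\cap V$,
\begin{equation}\label{thick}
c_0(R/r)^t\le P_r(E_\lambda\cap V\cap B(y,R))\le C_0(R/r)^t.
\end{equation}
The lower bound holds for $r\le R\le\lambda$, and the upper bound for all $r\le R$. For $t>1$, the lower bound uses that $V\cap B(y,R)$ contains a ball of radius $R/2$.

\emph{The scales.} Take $\Lambda$ from Lemma \ref{lem:onto}, and apply Lemma \ref{lem:scales} to it. Put $L_0=1$ and
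\[
L_k=\max\bigl(14\Lambda(r_k)L_{k-1},\ 7r_k/r_{k+1}\bigr),\qquad\lambda_k=L_{k-1}r_k.
\]
Then $L_k\to\infty$, $L_k=r_k^{-o(1)}$ and $7r_k\le\lambda_{k+1}$. Moreover,
\[
\frac{\lambda_{k+1}}{\lambda_k}=\max\Bigl(\frac{14\Lambda(r_k)r_{k+1}}{r_k},\frac7{L_{k-1}}\Bigr)\to0.
\]
Fix $k_0$ so large that Lemma \ref{lem:onto} and \eqref{thick} apply to $r_k$ and $\lambda_k$ for $k\ge k_0$, and that
\[
10r_{k+1}\le r_k,\qquad14r_k\le\lambda_{k+1}/\lambda_k\le1/2\qquad(k\ge k_0).
\]

\emph{The maps.} Starting with a constant map $G_{k_0-1}$, we construct $G_k:X\to Z$ such that
\begin{equation}\label{local}
d_Z(G_k(x),G_k(y))\le L_k\,d(x,y)\qquad\text{whenever }d(x,y)\le10r_{k+1}.
\end{equation}
Suppose $G_{k-1}$ is given, and write $\lambda=\lambda_k$ and $\lambda'=\lambda_{k+1}$. Let $\mathcal N$ be a maximal $6r_k$-separated subset of $X$. For $p\in\mathcal N$, the set $V_p=V(G_{k-1}(p),\lambda)$ contains $G_{k-1}(B(p,6r_k))$. Let $Y_p$ be a maximal $\lambda'$-separated subset of $E_\lambda\cap V_p$.

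Apply Lemma \ref{lem:onto} to $Y_p$, with distances divided by $14\lambda$. This gives $S_p\subset B(p,r_k)$ and an $L_k$-Lipschitz map of $S_p$ onto $Y_p$. Combine this map with $G_{k-1}$ on $B(p,3r_k)\setminus B(p,2r_k)$. The combined map is still $L_k$-Lipschitz, since the two sets are at least $r_k$ apart and $\diam V_p\le14\lambda$. Extend it to an $L_k$-Lipschitz map $g:B(p,3r_k)\to V_p$. These balls are disjoint, and outside them we put $g=G_{k-1}$. Then $g$ satisfies the Lipschitz bound $L_k$ for all pairs at distance at most $r_k$.

If $t\ge1$, let $G_k=g$. If $t<1$, we round off isolated values of $g$ in the gaps of $E_\lambda$. Put $\eta=10r_{k+1}$. For each gap $I=(a,b)$ of $E_\lambda$, split $g^{-1}(I)$ into classes of points joined by $\eta$-chains in $g^{-1}(I)$. Say that a class \emph{touches} $a$ if one of its points is within $\eta$ of a point where $g\le a$, and that it \emph{touches} $b$ if the same holds with $g\ge b$. Define $G_k=g$ on the classes that touch both endpoints, $G_k=b$ on those that touch only $b$, and $G_k=a$ on the rest. On $g^{-1}(E_\lambda)$ put $G_k=g$.

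Suppose $d(x,y)\le\eta$. If $g(x)$ and $g(y)$ lie in the same gap, then $x$ and $y$ are in the same class. If not, then $G_k(x)$ and $G_k(y)$ both lie between $g(x)$ and $g(y)$. In either case \eqref{local} holds.

For every $x$ there is $p=p(x)\in\mathcal N$ such that $d(x,p)\le6r_k$ and $V_p$ contains both $G_{k-1}(x)$ and $G_k(x)$. Thus $d_Z(G_k,G_{k-1})\le14\lambda_k$. So the maps $G_k$ converge uniformly to a bounded map $G$, and $d_Z(G,G_k)\le28\lambda_{k+1}$. Put
\[
\varrho(x,y)=\max\bigl(d(x,y),\,d_Z(G(x),G(y))\bigr).
\]
If $k\ge k_0$ and $r_{k+1}<d(x,y)\le r_k$, then \eqref{local} for $G_{k-1}$ gives $\varrho(x,y)\le57\lambda_k=d(x,y)^{1-o(1)}$. So the identity is quasi-Lipschitz.

\emph{The lower bound.} Let $\Phi(r,R)=\min_xP_r(B(x,R))$, computed in the metric $\varrho$. We claim that there is $c>0$, independent of $k\ge k_0$, such that
\begin{equation}\label{block}
\Phi(r,R)\ge c(R/r)^t\qquad(\lambda_{k+1}\le r\le R\le\lambda_k).
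\end{equation}
At the cost of changing $c$, we may assume that $r\ge100\lambda'$ and $R\ge8r$. Fix $x$, and put $p=p(x)$ and $z=G_k(x)$.

Suppose first that $\dist(z,E_\lambda\cap V_p)\le R/4$. By \eqref{thick}, the set $E_\lambda\cap V_p\cap B(z,R/2)$ has a $2r$-separated subset with at least $c_0(R/8r)^t$ points. Each of them is within $\lambda'$ of $Y_p=G_k(S_p)$, and so within $29\lambda'$ of $G(y)$ for some $y\in S_p$. These points $y$ satisfy $d(x,y)\le7r_k\le\lambda'$ and $d_Z(G(x),G(y))\le R/2+57\lambda'\le R$. They are $r$-separated for $\varrho$, as required.

Otherwise $t<1$, and $z$ lies in a gap $(a,b)$ whose endpoints are both more than $R/4$ from $z$. The class of $x$ was not rounded, so it touches $b$. Hence an $\eta$-chain joins $x$ to a point $y$ with $G_k(y)\ge b$. By \eqref{local}, the steps of this chain have $\varrho$-length at most $66\lambda'\le r$. Also $\varrho(x,y)\ge R/4-56\lambda'\ge R/8$. By \eqref{chain}, we find at least $R/(32r)\ge(R/r)^t/32$ points that are $r$-separated in $B(x,R)$. This proves \eqref{block}.

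It remains to combine the ranges. If $r\le\rho\le R/2$, placing packings in disjoint balls gives $\Phi(r,R)\ge\Phi(4\rho,R/2)\,\Phi(r,\rho)$. Together with \eqref{block} and monotonicity, this shows that
\[
\Phi(r,R)\ge c'(R/\rho)^t\,\Phi(r,\rho)\qquad\text{whenever } r\le\rho\text{ and }\lambda_{k+1}\le\rho\le R\le\lambda_k,
\]
for some $c'\in(0,1)$. Therefore $\Phi(r,R)\ge c'^{\,N+1}(R/r)^t$ for $r\le R\le\lambda_{k_0}$, where $N$ is the number of the $\lambda_k$ in $(r,R)$. Since $\lambda_k/\lambda_{k+1}\to\infty$, we have $N\le\epsilon\log(R/r)+C_\epsilon$ for every $\epsilon>0$. Hence $\dim_L(X,\varrho)\ge t$.
\end{proof}

\section{Sharpness and further consequences}\label{sec:further}

\subsection{The ambient dimension}

The number $2m+1$ in Theorem \ref{thm:universal} cannot be lowered for any $s\in[m,m+1)$. The $m$-skeleton of a $(2m+2)$-simplex has Assouad dimension $m$, and by the van Kampen--Flores theorem \cite{Ma} it has no topological embedding into $\rr^{2m}$.

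\subsection{Integer dimensions}

The target in Theorem \ref{thm:universal}(ii) depends on $X$. This cannot be avoided.

\begin{proposition}
Let $m\ge0$ be an integer, and let $T$ be a compact metric space with $\dim_{qA}T\le m$. Then some compact $X$ with $\dim_{qA}X=m$ has no quasi-Lipschitz embedding into $T$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:slow}, $P_\rho(T)\le\omega(\rho)\rho^{-m}$ for a slow $\omega$. Put $\beta(0)=0$ and $\beta(n)=\lceil\log_2(n\,\omega(4^{-n}))\rceil=o(n)$. Let $K$ be the space of sequences whose $n$th term takes $2^{\beta(n)-\beta(n-1)}$ possible values. Two sequences that first differ at the $n$th term are at distance $2^{-n}$. Then $P_r(K)$ is bounded by a slow function, so $X=[0,1]^m\times K$ has $\dim_{qA}X=m$.

Suppose $f:X\to T$ is a quasi-Lipschitz embedding. There is $\eta>0$ such that, for each cube $[0,1]^m\times\{y\}$, the images of opposite faces are at least $\eta$ apart. Fix $y$, and let $g_i$ be the minimum of $\eta$ and the distance to the image of the face $x_i=0$. The map $(g_1,\dots,g_m)$ is $1$-Lipschitz. By the Poincar\'e--Miranda theorem, it takes the image of the cube onto $[0,\eta]^m$. So this image contains at least $(\eta/2\rho)^m$ points that are $\rho$-separated.

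There are $2^{\beta(n)}$ cubes at mutual distance at least $2^{-n}$. For large $n$, their images are more than $\rho=4^{-n}$ apart. It follows that $2^{\beta(n)}(\eta/2)^m\le\omega(4^{-n})$, which is false for large $n$.
\end{proof}

\subsection{Comparison with other dimensions}

Formula \eqref{main} turns statements about the classical dimensions into statements about the quasi-dimensions. If $\dim$ is any quasi-Lipschitz invariant with $\dim\le\dim_A$ on compact spaces, then $\dim\le\dim_{qA}$. Thus $\dim_{qA}$ is the largest such invariant. Likewise, if $\dim\ge\dim_L$, then $\dim\ge\dim_{qL}$ whenever the latter is finite. For example, the inequality $\dim_{qL}\le\dim_H$ of \cite{GH} follows, for compact sets, from the classical inequality $\dim_L\le\dim_H$; see \cite{Lar,Fr}.

Conditioned on being non-empty, a Mandelbrot percolation set in $\rr^n$ almost surely has Assouad dimension $n$ and quasi-Assouad dimension equal to its Hausdorff dimension \cite[Chapter 9]{Fr}. By Theorem \ref{thm:universal}, it has a quasi-Lipschitz copy whose Assouad and Hausdorff dimensions agree. In contrast, the self-affine carpets treated in \cite{GH} have $\dim_{qA}=\dim_A$, so they already attain the minimum in \eqref{main}.

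\begin{remark}
We leave two questions open. First, the two extremes in \eqref{main} are attained by different constructions, and we do not know whether one metric can always attain both. Second, it is conjectured that $\dim_{qA}E=\dim_HE$ for every self-similar set $E\subset\rr$; see \cite{GH}, \cite[Question 17.5.3]{Fr} and \cite{FFK}. We do not settle this. For $0<s=\dim_HE<1$, Theorem \ref{thm:universal} shows that it is equivalent to the existence of a quasi-Lipschitz embedding of $E$ into the two-branch self-similar Cantor set $M_s$.
\end{remark}

\end{document}
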